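\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\knots}{\mathbf{knots}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{qcor}{Corollary \ref{Integral}}
\newtheorem*{qthm}{Theorem \ref{NonIntegral}}

\title{A short proof that the total Chern class\\ of knots is almost integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Willerton's total Chern class of knots is a universal Vassiliev invariant
which becomes integral in every irreducible representation of a simple Lie
algebra, yet is not an integer combination of diagrams. Short proofs of both
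facts are given. The first includes a proof of Le's integrality theorem for
knots which needs no integral basis and no explicit $R$-matrix. The second
reads the obstruction off the Conway polynomial.
\end{abstract}

\section*{Introduction}

The Kontsevich integral $Z\colon\Z\knots\to\A$ sends integer combinations of
oriented knots to rational series of chord diagrams. Willerton \cite{W}
noticed that it resembles the Chern character, and so defined a ``total Chern
class'' of knots,
\begin{equation}\label{defc}
 c(k)=\exp\Bigl(\sum_{n\ge1}(-1)^{n-1}(n-1)!\,Z_n(k)\Bigr),
\end{equation}
where $Z_n$ is the degree $n$ part of $Z$. This is again a universal Vassiliev
invariant, for formal reasons recalled in Section~\ref{S:Chern}. His main
result is that $c$ is almost integral. It has two halves, and the purpose of
this paper is to give a simpler proof of each.

The positive half is proved in Section~\ref{S:Lie}.

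\begin{qcor}
Let $w_\rho$ be the weight system of a finite-dimensional irreducible
representation $\rho$ of a complex simple Lie algebra. Then
$w_\rho(c(k))\in\Z[[h]]$ for every $k\in\Z\knots$.
\end{qcor}

All of the difficulty lies in showing that the quantum invariant $J_\rho(k)$,
normalized to be $1$ on the unknot, belongs to $\Z[q^{\pm1}]$. In \cite{W}
this is quoted from Le \cite{Le}, whose proof rests on Lusztig's theory of
canonical bases \cite{Lu}. Habiro and Le \cite{HL} have since obtained much
finer integrality results through a detailed study of integral forms of
quantum groups. Here the statement is proved directly. The braiding commutes
with the lowering operators, and on tensors whose first factor is the highest
weight vector it is a multiple of the flip. After a rescaling which removes
$q^{1/2}$, these two properties force it to preserve the $\Z[q^{\pm1}]$-span
of the products of monomials in the lowering operators. As $J_\rho(k)$ is a
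trace, it is enough that this span is finitely generated, and no basis for it
has to be found. In particular canonical bases, integral
Poincar\'e--Birkhoff--Witt bases and divided powers are not needed.

The closest earlier argument is that of Bao and Wang \cite[Section~2]{BW},
extending \cite[24.1]{Lu}. They show that the quasi-$R$-matrix preserves the
$\Z[q^{\pm1/2}]$-form of a tensor product of based modules, by generating the
form from tensors with a highest weight factor; Lemma~\ref{Braiding} adapts
this idea. Bounding the denominators of a trace by way of eigenvalues is a
device used by Le in \cite[Section~1]{Le2}. The rescaling is a twist of the
kind introduced by Reshetikhin \cite{Re} (see \cite{FX,FZ} for knot invariants
in that setting), and treating the highest weight as an extra simple root is
familiar from Rosso's approach to quantum groups \cite{Ro}. The contribution
here is to combine these so that the theory of integral bases drops out.

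The negative half is proved in Section~\ref{S:Diagrams}.

\begin{qthm}
There is a weight system $W$ of degree four which is an integer on every
diagram and satisfies $W(c(\mathrm{trefoil}))=-5/4$. Hence
$c(\mathrm{trefoil})$ is not an integer linear combination of diagrams.
\end{qthm}

The proof in \cite{W} uses an expansion of $Z$ obtained with computer programs
and tables, and leaves the integrality of the weight system as a check. Below,
integrality comes from the formula for a $4\times4$ Pfaffian, and the value
$-5/4$ from the Conway polynomial of the trefoil.

Besides the textbook properties of $Z$ and of quantum groups, what is quoted
is the identification of two images of $Z$, namely the quantum invariant and
the Conway polynomial. These are identities of rational power series, and they
are stated where they are used.

\paragraph{Notation.}
Conventions follow \cite{W}; for background see \cite{BN,CDM}. The algebra
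$\A$ consists of rational series of chord diagrams on a circle modulo the 4T
and 1T relations, with connected sum as product. A unitrivalent diagram is an
integer combination of chord diagrams by the STU relation. The Kontsevich
integral is normalized by $Z(\mathrm{unknot})=1$. The invariant form on a
simple Lie algebra is scaled, as in Le's theorem, so that short roots have
square length $2$. A diagram $D$ determines a central element of the
enveloping algebra, and $w_\rho(D)$ is $h^{\deg D}$ times the scalar by which
this acts in $\rho$. This defines $w_\rho$ on the algebra of diagrams without
1T. As usual, $\A$ is identified with the subalgebra generated by primitives
of degree at least two, which amounts to giving knots the zero framing. Thus
$w_\rho\colon\A\to\Q[[h]]$ is a map of graded algebras.

\section{The total Chern class of knots}\label{S:Chern}

This section contains the formal properties of $c$. Both propositions are from
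\cite{W}, and their proofs are included for completeness.

\begin{prop}
The total Chern class satisfies $c(k+l)=c(k)c(l)$. It is a universal Vassiliev
invariant: if $k$ is the resolution of a knot with $n\ge1$ double points and
chord diagram $D$, then
$c(k)=1+(-1)^{n-1}(n-1)!\,D+(\text{terms of higher degree})$.
\end{prop}
\begin{proof}
Substitute into \eqref{defc} the linearity of $Z$ and Kontsevich's theorem
\cite{BN} that $Z(k)=D+(\text{terms of higher degree})$.
\end{proof}

\begin{prop}\label{Newton}
If $w_\rho(Z(k))$ is a finite sum $\sum_{m\in\Z}a_me^{mh}$ with $a_m\in\Z$,
then $w_\rho(c(k))=\prod_m(1+mh)^{a_m}$, which lies in $\Z[[h]]$.
\end{prop}
\begin{proof}
We have $w_\rho(Z_n(k))=\sum_m a_m(mh)^n/n!$, so the algebra map $w_\rho$
takes the exponent in \eqref{defc} to $\sum_m a_m\log(1+mh)$.
\end{proof}

\section{Integrality for Lie algebra weight systems}\label{S:Lie}

In this section the hypothesis of Proposition~\ref{Newton} is verified.
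Throughout, $q=v^2$ and $\Lambda=\Z[q^{\pm1}]$.

\subsection{The quantum invariant as a trace}

First recall the definition of the quantum invariant; see \cite{CP,RT}. Let
$\alpha_1,\dots,\alpha_r$ be the simple roots, with
$(\alpha_i,\alpha_i)=2d_i$, let $\gamma$ be the sum of the positive roots, and
let $\lambda$ be the highest weight of $\rho$. The numbers $d_i$,
$(\alpha_i,\alpha_j)$, $(\alpha_i,\lambda)$ and $(\gamma,\lambda)$ are
integers, and $(\gamma,\alpha_i)=2d_i$.

The quantum group $U$ is a Hopf algebra over the field $\Q(v)$, generated by
$E_i$, $F_i$ and group-like elements $K_i^{\pm1}$, in which
\begin{gather*}
 E_iF_j-F_jE_i=\delta_{ij}\,\frac{K_i-K_i^{-1}}{v^{d_i}-v^{-d_i}},\\
 \Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
 \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .
\end{gather*}
Let $V$ be the finite-dimensional simple $U$-module with highest weight vector
$u$ of weight $\lambda$. It is spanned by the vectors
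$F_{i_1}\cdots F_{i_m}u$, and $K_i$ acts in weight $\mu$ by
$v^{(\alpha_i,\mu)}$.

The braiding of $V\otimes V$ is a composite of three maps: first the
quasi-$R$-matrix, then multiplication by $v^{(\mu,\nu)}$ on tensors with
factors of weights $\mu$ and $\nu$, and then the flip. The quasi-$R$-matrix is
defined over $\Q(v)$, and is $1\otimes1$ plus terms whose first factor raises
weights. So the braiding is $v^{(\lambda,\lambda)}\sigma$, where $\sigma$ is an
automorphism of the $U$-module $V\otimes V$ such that
\begin{equation}\label{top}
 \sigma(u\otimes x)=v^{(\lambda,\mu-\lambda)}\,x\otimes u
 \qquad\text{for $x$ of weight $\mu$.}
\end{equation}
Nothing more about its entries will be used.

Let the knot $k$ be the closure of a braid with $n$ strands and exponent sum
$\ell$, and let $B$ be the operator on $V^{\otimes n}$ obtained by putting
$\sigma^{\pm1}$ at the crossings. Closing a strand means taking a partial trace
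against the operator $G$ which is $v^{(\gamma,\mu)}$ in weight $\mu$. Closing
all strands but the first leaves a scalar operator on $V$, and the scalar can
be read off with the projection $P$ of $V$ onto its highest weight space.
Restoring the factor $v^{\ell(\lambda,\lambda)}$ and correcting the framing by
$v^{-\ell(\lambda,\lambda+\gamma)}$ gives the Reshetikhin--Turaev invariant of
$k$ divided by that of the unknot:
\begin{equation}\label{J}
 J_\rho(k)=v^{-\ell(\gamma,\lambda)}
 \tr\bigl((P\otimes G^{\otimes(n-1)})\,B\bigr)\in\Q(v).
\end{equation}
It is tied to the Kontsevich integral by the following standard consequence of
Drinfeld's work on quasi-Hopf algebras.

\begin{theorem}[Le--Murakami \cite{LM}, Kassel \cite{Ka}]\label{Bridge}
For every knot $k$, the series $w_\rho(Z(k))$ is obtained from $J_\rho(k)$ by
setting $v=e^{h/2}$.
\end{theorem}

\subsection{Removing the square root}

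Adjoin a free generator $\alpha_0$ to the root lattice, and extend the
symmetric form by $(\alpha_0,\alpha_0)=0$ and
$(\alpha_0,\alpha_i)=-(\lambda,\alpha_i)$ for $1\le i\le r$. The extended form
is integral and even, so there is an integer valued bilinear form with
\[ \pair ab+\pair ba=(a,b). \]
For instance, halve the diagonal of the Gram matrix and put zeros below it.

Say that a vector of weight $n\lambda-\beta$ in $V^{\otimes n}$ has
\emph{degree} $n\alpha_0+\beta$. Degrees add under tensor product, $F_i$ adds
$\alpha_i$, $E_i$ subtracts $\alpha_i$, and $\sigma$ preserves degrees. In
degree $a$ the element $K_i$ acts by $v^{-(\alpha_i,a)}$, and for $x\in V$ of
degree $a$ the scalar in \eqref{top} is $v^{(\alpha_0,a)}$.

For vectors $x$, $y$ of degrees $a$, $b$ in any tensor powers of $V$, and for
$1\le i\le r$, put
\begin{gather*}
 x*y=v^{\pair ab}\,x\otimes y,\\
 f_ix=v^{\pair{\alpha_i}a}F_ix,\qquad
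 e_ix=(v^{d_i}-v^{-d_i})\,v^{\pair{a-\alpha_i}{\alpha_i}}E_ix,
\end{gather*}
and extend linearly. The product $*$ is associative because the form is
bilinear, and $\sigma$ commutes with each $f_i$. The purpose of these
definitions is that only whole powers of $q$ appear in the next lemma.

\begin{lemma}
If $x,y\in V$ have degrees $a,b$, then
\begin{align}
 f_i(x*y)&=(f_ix)*y+q^{\pair{\alpha_i}a}\,x*(f_iy),\label{leibniz}\\
 \sigma(u*x)&=q^{\pair{\alpha_0}a}\,x*u,\label{flip}\\
 e_if_jx-q^{\pair{\alpha_j}{\alpha_i}}f_je_ix
   &=\delta_{ij}\bigl(1-q^{(\alpha_i,a)}\bigr)x.\label{commute}
\end{align}
\end{lemma}
\begin{proof}
Both sides of \eqref{leibniz} equal
\[ v^{\pair ab+\pair{\alpha_i}{a+b}}
   \bigl(F_ix\otimes y+v^{(\alpha_i,a)}\,x\otimes F_iy\bigr). \]
Both sides of \eqref{flip} equal
$v^{\pair{\alpha_0}a+(\alpha_0,a)}\,x\otimes u$. The left side of
\eqref{commute} equals
\[ v^{\pair{\alpha_j}a+\pair{a+\alpha_j-\alpha_i}{\alpha_i}}\,
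   (v^{d_i}-v^{-d_i})(E_iF_j-F_jE_i)x, \]
which is zero if $i\ne j$ and is $v^{(\alpha_i,a)}(K_i-K_i^{-1})x$ if $i=j$.
\end{proof}

\subsection{The span of the monomials}

Call $f_{i_1}\cdots f_{i_m}u\in V$ a \emph{monomial} of length $m\ge0$. The
monomials span $V$ over $\Q(v)$, and only finitely many are non-zero. Let
$L_n\subset V^{\otimes n}$ be the $\Lambda$-span of the products
$x_1*\dots*x_n$ of monomials. It is a finitely generated $\Lambda$-module, and
we do not need to know whether it is free.

\begin{lemma}\label{Braiding}
$\sigma(L_2)=L_2$.
\end{lemma}
\begin{proof}
Call a $\Lambda$-submodule of $V\otimes V$ \emph{stable} if every $f_i$ maps
it into itself. By \eqref{leibniz}, $L_2$ is stable. Suppose that $S$ is
stable and contains a product $x*y$ of monomials. Since $q$ is a unit,
\eqref{leibniz} gives
\[ (f_ix)*y\in S\iff x*(f_iy)\in S . \]
By induction on the length of $x$, if $S$ contains $u*L_1$ then it contains
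$L_2$. By induction on the length of $y$, the same follows if $S$ contains
$L_1*u$. So $L_2$ is the smallest stable submodule containing $u*L_1$, and
also the smallest containing $L_1*u$. But $\sigma$ is an automorphism
commuting with the $f_i$, and by \eqref{flip} it carries $u*L_1$ onto $L_1*u$.
\end{proof}

\begin{lemma}\label{Trace}
If a $\Q(v)$-linear operator $T$ on $V^{\otimes n}$ maps $L_n$ into itself,
then $\tr T\in\Lambda$.
\end{lemma}
\begin{proof}
The Cayley--Hamilton theorem for finitely generated modules gives a monic
polynomial over $\Lambda$ which $T$ satisfies on $L_n$, and hence on
$V^{\otimes n}$. So the eigenvalues of $T$, and therefore its trace, are
integral over $\Lambda$. As $\Lambda$ is integrally closed, it remains to see
that $\tr T\in\Q(q)$.

Let $M$ be the $\Q(q)$-span of the monomials, so that $V=M+vM$. It is graded
and preserved by the $f_i$. It is also preserved by the $e_i$, by $e_iu=0$,
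\eqref{commute} and induction on length. Thus $M\cap vM$ is a graded
$\Q(v)$-subspace preserved by the $e_i$ and $f_i$, which makes it a
$U$-submodule of $V$. It does not contain $u$, because the part of $M$ in
degree $\alpha_0$ is $\Q(q)u$. Since $V$ is simple, $V=M\oplus vM$.

Consequently a $\Q(q)$-basis of $M$, chosen among the monomials, is a
$\Q(v)$-basis of $V$. Its $n$-fold $*$-products form a basis of
$V^{\otimes n}$ which lies in $L_n$ and whose $\Q(q)$-span contains $L_n$. In
this basis the matrix of $T$ has entries in $\Q(q)$.
\end{proof}

Le's theorem for knots now follows.

\begin{theorem}[Le \cite{Le}]\label{Laurent}
For every knot $k$, $J_\rho(k)\in\Z[q^{\pm1}]$.
\end{theorem}
\begin{proof}
Since $\sigma$ preserves degrees, a crossing of the strands $j$ and $j+1$ acts
on $x_1*\dots*x_n$ by replacing $x_j*x_{j+1}$ with
$\sigma^{\pm1}(x_j*x_{j+1})$. So $B$ preserves $L_n$, by
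Lemma~\ref{Braiding}. The operator $G_0=v^{-(\gamma,\lambda)}G$ multiplies the
monomial $f_{i_1}\cdots f_{i_m}u$ by $q^{-d_{i_1}-\dots-d_{i_m}}$, and $P$
multiplies it by $0$ or $1$. Hence $T=(P\otimes G_0^{\otimes(n-1)})B$ maps
$L_n$ into itself, and $\tr T\in\Lambda$ by Lemma~\ref{Trace}. By \eqref{J},
\[ J_\rho(k)=v^{(n-1-\ell)(\gamma,\lambda)}\tr T . \]
The braid closes to a knot, so its permutation is an $n$-cycle, and comparing
signs shows that $n-1-\ell$ is even.
\end{proof}

\begin{cor}\label{Integral}
Let $w_\rho$ be the weight system of a finite-dimensional irreducible
representation $\rho$ of a complex simple Lie algebra. Then
$w_\rho(c(k))\in\Z[[h]]$ for every $k\in\Z\knots$.
\end{cor}
\begin{proof}
By Theorems~\ref{Bridge} and~\ref{Laurent} and linearity,
$w_\rho(Z(k))\in\Z[e^{\pm h}]$. Apply Proposition~\ref{Newton}.
\end{proof}

For example, one of the trefoils has Jones polynomial $q+q^3-q^4$, so the
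two-dimensional representation of $\mathfrak{sl}_2$ sends its total Chern
class to $(1+h)(1+3h)/(1+4h)=1+3h^2-\cdots$. This also shows why the scale of
the invariant form has to be fixed, as doubling the form on the Lie algebra
would replace $h$ by $h/2$.

\section{Non-integrality for diagrams}\label{S:Diagrams}

In this section the obstruction to integrality in $\A$ is extracted from the
Conway polynomial $\nabla_k(t)$.

Cut the circle of a chord diagram $D$ at a point, and number the chords in the
order in which they are first met. Let $m_{ij}$ be the sign of $i-j$ if the
chords $i$ and $j$ cross, and $0$ otherwise. By Bar-Natan and Garoufalidis
\cite[Section~2 and Theorem~3]{BG}, $C(D)=\det(m_{ij})$ is a multiplicative
weight system on $\A$, and for every knot $k$
\begin{equation}\label{conway}
 \sum_{n\ge0}C(Z_n(k))\,h^n=\nabla_k(e^{h/2}-e^{-h/2}).
\end{equation}
(Their formula has a further factor $h/(e^{h/2}-e^{-h/2})$, the value on the
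unknot, which our normalization of $Z$ divides out.) Recall also that the
coproduct $\Delta D$ is the sum over all ways of sharing the chords of $D$
between two tensor factors, and that $\Delta Z(k)=Z(k)\otimes Z(k)$ for every
knot $k$; see \cite{CDM}.

\begin{theorem}\label{NonIntegral}
There is a weight system $W$ of degree four which is an integer on every
diagram and satisfies $W(c(\mathrm{trefoil}))=-5/4$. Hence
$c(\mathrm{trefoil})$ is not an integer linear combination of diagrams.
\end{theorem}
\begin{proof}
Let $C_n$ equal $C$ in degree $n$ and zero in other degrees, and define
\[ W=\tfrac14\,(C_2\otimes C_2)\circ\Delta-\tfrac12\,C_4 . \]
For a diagram $D$ with four chords put $x=m_{12}m_{34}$, $y=-m_{13}m_{24}$ and
$z=m_{14}m_{23}$. A skew-symmetric determinant is the square of its Pfaffian,
so $C_4(D)=(x+y+z)^2$, while $C_2$ takes the value $m_{ij}^2$ on the chords
$i$ and $j$. Therefore
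\[ W(D)=\tfrac12(x^2+y^2+z^2)-\tfrac12(x+y+z)^2=-(xy+yz+zx)\in\Z. \]
If $D$ is a product of two diagrams of degree two, cut the circle between
them; then $y=z=0$ and $W(D)=0$.

By 1T, $Z_1(k)=0$, so the degree four part of $c(k)$ is
$-6Z_4(k)+\tfrac12Z_2(k)^2$. We have just seen that $W$ kills the second term.
For a knot $k$, the identity $\Delta Z(k)=Z(k)\otimes Z(k)$ then gives
\begin{equation}\label{value}
 W(c(k))=-6\,W(Z_4(k))=3\,C(Z_4(k))-\tfrac32\,C(Z_2(k))^2 .
\end{equation}
The trefoil has $\nabla(t)=1+t^2$, so the series \eqref{conway} is
$e^h-1+e^{-h}=1+h^2+\tfrac1{12}h^4+\cdots$, and \eqref{value} equals
$\tfrac14-\tfrac32=-\tfrac54$.
\end{proof}

The weight system $W$ is known. It is the signed count of four-cycles in the
intersection graph introduced by Kulakova, Lando, Mukhutdinova and Rybnikov
\cite{KLMR}, and its description as the degree four part of $-\frac12\log C$
is in Bar-Natan and Vo \cite{BV}, following \cite{BG}.

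The calculation applies to any knot. If
$\nabla_k(t)=1+a_2t^2+a_4t^4+\cdots$, then \eqref{conway} and \eqref{value}
give $W(c(k))=3a_4+\tfrac14a_2(1-6a_2)$. So $c(k)$ fails to be an integer
combination of diagrams whenever $a_2$ is not divisible by four.

\begin{thebibliography}{99}

\bibitem{BW} H.~Bao, W.~Wang, \emph{Canonical bases in tensor products
revisited}, Amer. J. Math. 138 (2016) 1731--1738; arXiv:1403.0039.

\bibitem{BN} D.~Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology
34 (1995) 423--472.

\bibitem{BG} D.~Bar-Natan, S.~Garoufalidis, \emph{On the
Melvin--Morton--Rozansky conjecture}, Invent. Math. 125 (1996) 103--133.

\bibitem{BV} D.~Bar-Natan, H.\,T.~Vo, \emph{Proof of a conjecture of Kulakova
et al.\ related to the $\mathfrak{sl}_2$ weight system}, European J. Combin.
45 (2015) 65--70; arXiv:1401.0754.

\bibitem{CP} V.~Chari, A.~Pressley, \emph{A guide to quantum groups},
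Cambridge University Press (1994).

\bibitem{CDM} S.~Chmutov, S.~Duzhin, J.~Mostovoy, \emph{Introduction to
Vassiliev knot invariants}, Cambridge University Press (2012).

\bibitem{FX} Z.~Fan, J.~Xing, \emph{The knot invariant associated to
two-parameter quantum algebras}, arXiv:2203.10478.

\bibitem{FZ} Z.~Fan, T.~Zhu, \emph{The knot invariant associated to
two-parameter quantum algebras II}, arXiv:2609.02481.

\bibitem{HL} K.~Habiro, T.\,T.\,Q.~Le, \emph{Unified quantum invariants for
integral homology spheres associated with simple Lie algebras}, Geom. Topol.
20 (2016) 2687--2835.

\bibitem{Ka} C.~Kassel, \emph{Quantum groups}, Graduate Texts in Mathematics
155, Springer (1995).

\bibitem{KLMR} E.~Kulakova, S.~Lando, T.~Mukhutdinova, G.~Rybnikov, \emph{On a
weight system conjecturally related to $\mathfrak{sl}_2$}, European J. Combin.
41 (2014) 266--277; arXiv:1307.4933.

\bibitem{Le} T.\,T.\,Q.~Le, \emph{Integrality and symmetry of quantum link
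invariants}, Duke Math. J. 102 (2000) 273--306.

\bibitem{Le2} T.\,T.\,Q.~Le, \emph{Quantum invariants of 3-manifolds:
integrality, splitting, and perturbative expansion}, Topology Appl. 127 (2003)
125--152; arXiv:math/0004099.

\bibitem{LM} T.\,T.\,Q.~Le, J.~Murakami, \emph{The universal
Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math.
102 (1996) 41--64.

\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser
(1993).

\bibitem{Re} N.~Reshetikhin, \emph{Multiparameter quantum groups and twisted
quasitriangular Hopf algebras}, Lett. Math. Phys. 20 (1990) 331--335.

\bibitem{RT} N.~Reshetikhin, V.~Turaev, \emph{Ribbon graphs and their
invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990) 1--26.

\bibitem{Ro} M.~Rosso, \emph{Quantum groups and quantum shuffles}, Invent.
Math. 133 (1998) 399--416.

\bibitem{W} S.~Willerton, \emph{An almost-integral universal Vassiliev
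invariant of knots}, Algebr. Geom. Topol. 2 (2002) 649--664;
arXiv:math/0105190.

\end{thebibliography}
\end{document}
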